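\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fol}{\mathrm{fol}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cLb}{\overline{\mathcal{L}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sbar}{\overline{\Sigma}}
\newcommand{\uA}{\underline{A}}
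\newcommand{\uB}{\underline{B}}

\begin{document}

\title[Foliations and relative Frobenius]{Foliations on unitary Shimura varieties and the relative Frobenius morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At an inert prime $p$, the special fiber of a unitary Shimura variety of signature $(n,m)$, $m<n$, has a foliation of rank $m^2$ on its $\mu$-ordinary locus. De Shalit and Goren extended it to a modification $S^\sharp$, and identified $S^\sharp$ and its quotient by the foliation with two components of a Shimura variety of parahoric level. We give a short proof of their theorem. Locally the foliation is the relative tangent bundle of a smooth map to a Grassmannian, so the quotient map is a relative Frobenius morphism. Its target is a moduli space, which we embed in the parahoric variety by means of Cartier duality. No local models and no lifting to characteristic $0$ are needed. We also reprove their theorem on integral subvarieties, without distinguishing cases.
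\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth variety in characteristic $p$ can be divided by a foliation, but the quotient is usually hard to recognize. There is one case in which it is evident. If the foliation consists of the vector fields along the fibers of a smooth morphism $X\to T$, then the quotient map is the Frobenius morphism of $X$ relative to $T$. We show that the foliation on unitary Shimura varieties discovered by de Shalit and Goren \cite{dSG} has this form in explicit Zariski charts, and deduce their main results.

\medskip

To state these results, fix a quadratic imaginary field $E$, an odd prime $p$ inert in $E$, and integers $0<m<n$. Let $S$ be the special fiber, over $\kappa=\cO_E/p\cO_E$, of the unitary Shimura variety of signature $(n,m)$ with hyperspecial level at $p$, and let $S^\ord$ be its $\mu$-ordinary locus. The action of $\cO_E$ splits the Hodge bundle as $\cP\oplus\cQ$, with summands of ranks $n$ and $m$, and Verschiebung induces $V:\cP\to\cQ^{(p)}$. This map is onto over an open set $S_\sharp\supset S^\ord$. There its kernel $\cP_0$ defines, through the Kodaira--Spencer isomorphism $\cP\otimes\cQ\simeq\Omega^1_S$, a sub-bundle
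\[
\cT S^+=(\cP_0\otimes\cQ)^\perp
\]
of the tangent bundle. Let $f:S^\sharp\to S$ classify the sub-bundles $\cP_0\subset\cP$ of rank $n-m$ that are killed by $V$. It is an isomorphism over $S_\sharp$.

The special fiber $S_0(p)$ at parahoric level classifies points $\uA$ of $S$ together with a suitable subgroup scheme $H\subset A[p]$ of rank $p^{2m}$. Over $S^\ord$ it contains the open sets where $H$ is multiplicative and where $H$ is \'etale. Their Zariski closures are denoted $S_0(p)_m$ and $S_0(p)_{et}$. The main theorem of \cite{dSG} is the following. Its three parts are proved in Theorems \ref{thm:foliation}, \ref{thm:etale} and \ref{thm:mult}.

\begin{thm*}
(i) The scheme $S^\sharp$ is smooth, and there is a unique foliation $\cT S^{\sharp+}$ of rank $m^2$ on it that restricts to $\cT S^+$ over $S^\ord$.

(ii) The scheme $S_0(p)_{et}$ is non-singular, and is the quotient of $S^\sharp$ by $\cT S^{\sharp+}$.

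(iii) There is an isomorphism $S_0(p)_m\simeq S^\sharp$.
\end{thm*}

The proof in \cite{dSG} treats the ordinary locus first. There, closure under $p$-th powers is obtained from $p$-curvature, and the quotient map is recognized with the help of its degree, which is computed by counting subgroups in characteristic $0$. The tangent spaces of $S^\sharp$ are found by crystalline deformation theory. The passage to the closures then rests on theorems of G\"ortz \cite{Go} and Pappas--Zhu \cite{PZ} on local models, by which the components of $S_0(p)$ are reduced, normal and Cohen--Macaulay.

We need none of these steps. The argument has three ingredients.

\begin{enumerate}
\item The kernel of $V$ in de Rham cohomology is a Frobenius pull-back, so it has horizontal frames. The position of $\cP_0$ in such a frame is a map to a Grassmannian. By Kodaira--Spencer this map is smooth, and its relative tangent bundle extends $\cT S^+$. This gives (i).
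\item The quotient is therefore a relative Frobenius twist, and can be read off from the equations of $S^\sharp$. It is the moduli space $S^\flat$ of pairs $(\uB,G)$, where $\uB$ has signature $(m,n)$ and $G\subset B$ is a form of $\alpha_p^{n-m}$ of a prescribed type.
\item The morphism $(\uB,G)\mapsto(\uB^{(p)},\Ver^{-1}(G)^\perp)$ embeds $S^\flat$ in $S_0(p)$. It seems to forget $B$ in favor of $B^{(p)}$. However, $\ker(\Ver)$ lies between $H=\Ver^{-1}(G)^\perp$ and $H^\perp$, and the two graded pieces have opposite types. This determines $\ker(\Ver)$, and hence $B$, over any base. This gives (ii).
\end{enumerate}
Part (iii) is a direct consequence of the classification of group schemes of height 1 by their Lie algebras.

\medskip

The last section concerns the second theorem of \cite{dSG}. Let $S_\fol$ be the smallest Ekedahl--Oort (EO) stratum in $S_\sharp$. See Theorems \ref{thm:shimura} and \ref{thm:EO} for the precise statements.

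\begin{thm*}
Embedded unitary Shimura varieties of signature $(m,m)$, and the stratum $S_\fol$, are integral subvarieties of $\cT S^{\sharp+}$.
\end{thm*}

For $S_\fol$, the original proof computes the canonical filtration of an explicit Dieudonn\'e module, separately for $n=2m$, $n>2m$ and $n<2m$. We observe instead that, in suitable frames, the matrices of Frobenius and Verschiebung are stationary along the foliation. Thus the foliation is tangent to every EO stratum in $S_\sharp$, and it remains to note that $\dim S_\fol=m^2$.

\medskip

Both theorems, and the objects in them, are due to de Shalit and Goren, who first treated signature $(2,1)$ in \cite{dSG1}. We also take from \cite{dSG} the idea of viewing $\cP_0$ inside the module with connection $\ker V=\mathrm{Im}\,F$ (\S3.1 there), the map from $S_0(p)_m$ to $S^\sharp$ (\S4.2.1), and the subgroup used in our Proposition \ref{prop:reduced} (\S3.2.4). Their sequel \cite{GdS} extends part (i) to CM fields and leaves the identification of the quotient open in that generality. We know of no earlier proof of (ii) for general signature other than the one in \cite{dSG}.

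Tangency to the almost ordinary stratum is Theorem 4.1.3 of \cite{dSG2}, where tangency to all strata is predicted. To our recollection the general statement appears in Lybbert's thesis \cite{Ly}. We have not been able to compare that text with ours, and claim no priority for the statement. The frame computation by which we prove it is a version, in coordinates, of the smoothness of the map to the stack of truncated Dieudonn\'e modules or zips \cite{We2,Zh}.

\section{Background}

Throughout, $R$ is an arbitrary $\kappa$-algebra and $k$ is an algebraic closure of $\kappa$. A sub-bundle is locally a direct summand. Finite flat group schemes are commutative and locally free. The absolute Frobenius of a scheme $X$ is $\Phi_X$, and a superscript $(p)$ on an object over $R$ denotes its pull-back by $\Phi_R$.

\subsection{Unitary Shimura varieties}

\subsubsection{The moduli problems $S$ and $S_0(p)$}

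An $\cO_E\otimes R$-module splits as $M=M(\Sigma)\oplus M(\Sbar)$, where $a\in\cO_E$ acts on the two summands by $a$ and by $\bar a$. We call $\Sigma$ and $\Sbar$ the two \emph{types}, and the pair of ranks the \emph{signature}. Since $p$ is inert, $\bar a=a^p$ in $\kappa$, so $M\mapsto M^{(p)}$ interchanges the types.

As in \cite[\S2.1]{dSG}, $S(R)$ is the set of isomorphism classes of tuples $\uA=(A,\iota,\phi,\eta)$. Here $A$ is an abelian scheme over $R$, $\iota$ is an action of $\cO_E$ for which $\Lie(A)$ has signature $(n,m)$, $\phi$ is a principal polarization inducing complex conjugation on $\cO_E$, and $\eta$ is a full level structure of a fixed level $\ge3$ prime to $p$. The scheme $S$ is smooth of dimension $nm$ \cite{Ko}.

Let $S^{(p)}$ be the base change of $S$ by the non-trivial automorphism of $\kappa$. Its $R$-points are the morphisms $\Spec(R)\to S$ that are conjugate-linear over $\kappa$. Equivalently, they are the tuples as above of signature $(m,n)$. The rule $\uA\mapsto\uA^{(p)}$ gives finite homeomorphisms $S\to S^{(p)}\to S$, with composition $\Phi_S^2$.

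A finite flat group scheme with an action of $\cO_E/p\cO_E$ is \emph{Raynaud} if the two types occur equally often in the Dieudonn\'e module of each geometric fiber. The scheme $S_0(p)$ classifies the pairs $(\uA,H)$ in which $\uA\in S(R)$ and $H\subset A[p]$ is a finite flat subgroup scheme of rank $p^{2m}$ that is $\cO_E$-stable, Raynaud, and isotropic for the Weil pairing. We take this as its definition. It is the form in which \cite{dSG} uses the special fiber of the Rapoport--Zink model \cite[Chapter 6]{RZ}, the pair standing for the chain $A\to A/H\to A/H^\perp\to A$. The projection $\pi:S_0(p)\to S$ is proper.

\subsubsection{Frobenius, Verschiebung and Kodaira--Spencer}\label{sec:dR}

We recall some standard facts on de Rham cohomology, see \cite{Od} and \cite{VW}. The polarization defines a perfect alternating pairing on $H^1_{dR}(A)$, under which the two types are dual to each other and the Hodge bundle $\omega_A$ is its own annihilator. It also identifies $H^1_{dR}(A)/\omega_A=\Lie(A^t)$ with $\Lie(A)$, reversing types. The isogenies $\Fr:A\to A^{(p)}$ and $\Ver:A^{(p)}\to A$ induce mutually adjoint maps
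\[
F:H^1_{dR}(A)^{(p)}\to H^1_{dR}(A),\qquad V:H^1_{dR}(A)\to H^1_{dR}(A)^{(p)},
\]
with $\ker F=\mathrm{Im}\,V=\omega_A^{(p)}$ and $\ker V=\mathrm{Im}\,F$. Put
\[
\cD=H^1_{dR}(A)(\Sigma),\qquad \omega_A=\cP\oplus\cQ,\qquad \Lie(A)=\cL\oplus\cLb,
\]
where $\cP,\cL$ have type $\Sigma$ and rank $n$, and $\cQ,\cLb$ have type $\Sbar$ and rank $m$. We get two exact sequences of vector bundles, compatible with base change:
\begin{equation}\label{eq:sequences}
0\to\cP\to\cD\xrightarrow{\ \pr\ }\cLb\to0,\qquad
0\to\cL^{(p)}\xrightarrow{\ F\ }\cD\xrightarrow{\ V\ }\cQ^{(p)}\to0.
\end{equation}
Since $\Fr$ is dual to $\Ver$, the Hasse--Witt map
\[
h=\pr\circ F:\cL^{(p)}\to\cLb
\]
is the restriction of $\Lie(\Ver)$ to $\cL^{(p)}$. The map $\Lie(\Ver)$ is the linearization of the $p$-operation on $\Lie(A)$, and is dual to $V:\omega_A\to\omega_A^{(p)}$.

Over a smooth base $\cD$ carries the Gauss--Manin connection $\nabla$. The bundles $\cL^{(p)}$ and $\cQ^{(p)}$ carry the connections for which all the sections $s^{(p)}=1\otimes s$ are horizontal. Being induced by isogenies, \emph{$F$ and $V$ are horizontal}. Over $S$, the Kodaira--Spencer map
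\begin{equation}\label{eq:KS}
KS:\cT S\longrightarrow\mathcal{H}om(\cP,\cLb),\qquad KS(\xi)=\pr\circ\nabla_\xi|_{\cP},
\end{equation}
is an isomorphism \cite[Proposition 2.3.5.2]{Lan}. In these terms, over the open set $S_\sharp$ where $V:\cP\to\cQ^{(p)}$ is onto, with kernel $\cP_0$,
\begin{equation}\label{eq:TS+}
\cT S^+=\{\xi\mid KS(\xi)\text{ vanishes on }\cP_0\}.
\end{equation}

\subsubsection{The ordinary locus and the EO stratification}\label{sec:EO}

The ordinary locus $S^\ord$ is open and dense \cite{We1}. At its geometric points
\begin{equation}\label{eq:ordinary}
A[p]\simeq(\cO_E\otimes\mu_p)^m\times\mathscr{G}[p]^{n-m}\times(\cO_E\otimes\mathbb{Z}/p\mathbb{Z})^m,
\end{equation}
where $\mathscr G$ is the $p$-divisible group of a supersingular elliptic curve \cite{Mo1}. The cotangent space of the first factor has signature $(m,m)$ and $V$ is bijective on it, so $S^\ord\subset S_\sharp$. We write $S_0(p)_m^\ord$ and $S_0(p)_{et}^\ord$ for the open subschemes of $\pi^{-1}(S^\ord)$ where $H$ is multiplicative, respectively \'etale. Their closures $S_0(p)_m$ and $S_0(p)_{et}$ are given the reduced structure. We check in \S\ref{sec:complements} that they are also the scheme-theoretic closures.

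The rest of this paragraph is used only in \S\ref{sec:EOproof}. Two points of $S(k)$ lie in the same EO stratum when their spaces $H^1_{dR}$, with $F$, $V$, the action of $\cO_E$ and the pairing, are isomorphic. The strata $S_w$ are smooth, equidimensional and locally closed. They are indexed by the $w\in\mathfrak{S}_{n+m}$ for which $w^{-1}$ is increasing on $[1,n]$ and on $[n+1,n+m]$, and for $x\in S_w(k)$
\[
\dim S_w=\sum_{i=1}^n(w^{-1}(i)-i),\qquad \dim\ker(V|_{\cP_x})=\#\{i\le n\mid w^{-1}(i)\le n\}.
\]
See \cite{Mo2}, \cite{VW} and \cite[\S\S3.4--3.5]{Woo}. Hence $S_w\subset S_\sharp$ if and only if $w^{-1}(i)=i+m$ for $n-m<i\le n$. The smallest such stratum, $S_\fol$, is the one with $w^{-1}(i)=i$ for $i\le n-m$. Its dimension is $m^2$.

\subsection{Foliations and the relative Frobenius morphism}

A \emph{foliation} (of height 1) on a smooth $\kappa$-scheme $X$ is a sub-bundle $\mathcal{E}\subset\cT X$ closed under brackets and $p$-th powers. The \emph{quotient} of $X$ by $\mathcal{E}$ is the topological space $X$ with the sheaf of functions killed by $\mathcal{E}$. A smooth subvariety $Y$ is \emph{integral} if $\cT Y=\mathcal{E}|_Y$. Of the general theory \cite{Ek} we need only the basic example.

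\begin{lem}\label{lem:relative}
Let $\gamma:X\to T$ be a smooth morphism of relative dimension $d$ between smooth $\kappa$-schemes. Then $\ker(d\gamma)$ is a foliation of rank $d$, and the quotient map is
\[
(\Phi_X,\gamma):X\longrightarrow X'=X\times_{\gamma,T,\Phi_T}T .
\]
This map is finite flat of degree $p^d$, and $X'$ is smooth over $\kappa$.
\end{lem}

\begin{proof}
The $\cO_T$-linear derivations are closed under brackets and $p$-th powers. The scheme $X'$ is smooth over the second factor $T$, by base change. The relative Frobenius $X\to X'$ is a homeomorphism. If $t_1,\dots,t_d$ are local \'etale coordinates for $X$ over $T$, it is a base change of the relative Frobenius of $\mathbb{A}^d_T$, so $\cO_X$ is free over $\cO_{X'}$ on the monomials $t_1^{a_1}\cdots t_d^{a_d}$, $0\le a_i<p$. The $\partial/\partial t_i$ are $\cO_{X'}$-linear, and in this basis their common kernel is visibly $\cO_{X'}$.
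\end{proof}

\subsection{Group schemes of height 1}\label{sec:groups}

A finite flat group scheme over $R$ has \emph{height 1} if its Frobenius is zero. We use three classical facts.

\medskip

\textbf{(a)} The functor $\Lie$ is an exact equivalence from group schemes of height 1 to finite projective $R$-modules with a $p$-linear endomorphism. A group of rank $p^r$ has a Lie algebra of rank $r$. In particular, the finite flat subgroup schemes of $A[\Fr]$ correspond to the sub-bundles of $\Lie(A)$ that are stable under the $p$-operation. See \cite[VII$_{\mathrm A}$, \S7]{SGA3} or \cite[\S2]{dJ}.

\textbf{(b)} Let $A$ be principally polarized, with an action of $\cO_E$ as above. We always let $a\in\cO_E$ act on a Cartier dual $G^D$ by the transpose of $\bar a$. For finite flat $\cO_E$-stable subgroups $H_1\subset H_2\subset A[p]$, the Weil pairing then gives an $\cO_E$-linear isomorphism
\begin{equation}\label{eq:duality}
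H_1^\perp/H_2^\perp\simeq(H_2/H_1)^D .
\end{equation}
A finite flat subgroup $K\subset A[p]$ satisfies $K=K^\perp$ exactly when $p\phi$ descends to a principal polarization of $A/K$. This holds for the kernels of $\Fr$ in $A[p]$ and of $\Ver$ in $A^{(p)}[p]$. See \cite[\S23]{Mu} and \cite[\S1]{Od}.

\textbf{(c)} Over a perfect field, Cartier duality dualizes Dieudonn\'e modules, and the covariant Dieudonn\'e module of a group of height 1 is its Lie algebra, up to a Frobenius twist that depends on conventions. Hence $G$ is Raynaud if and only if $G^D$ is, and a group of height 1 is Raynaud if and only if its Lie algebra has a signature of the form $(r,r)$.

\medskip

Call a group scheme $G$ with $\cO_E$-action \emph{pure of type $\tau$}, for $\tau\in\{\Sigma,\Sbar\}$, if it has height 1 and $\Lie(G)=\Lie(G)(\tau)$.

\begin{lem}\label{lem:pure}
(i) An $\cO_E$-linear homomorphism between pure groups of opposite types is zero.

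(ii) If $G$ is pure, then $G^D$ is pure of the opposite type.
\end{lem}

\begin{proof}
The homomorphism in (i) is zero on Lie algebras, so it is zero by (a). For (ii), note that the $p$-operation is $p$-linear and commutes with $\cO_E$. It therefore interchanges the types, and must vanish on $\Lie(G)$. By (a), $G$ is locally $\alpha_p^r$, with $a\in\cO_E$ acting as the scalar $\tau(a)$. The pairing $\sum_{i<p}(xy)^i/i!$ makes $\alpha_p$ self-dual and scalars self-adjoint. So $G^D$ is locally $\alpha_p^r$, with $a$ acting as $\tau(\bar a)$.
\end{proof}

\section{The foliation and its quotient}

\subsection{Charts for $S^\sharp$}

The scheme $S^\sharp$ classifies the pairs $(\uA,\cP_0)$, where $\cP_0\subset\cP$ is a sub-bundle of rank $n-m$ with $V(\cP_0)=0$. It is closed in a Grassmann bundle over $S$, so $f:S^\sharp\to S$ is proper. Its fiber over $x\in S(k)$ is the Grassmannian of $(n-m)$-planes in $\ker(V|_{\cP_x})$, which is non-empty and connected.

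Thus $\cP_0$ is a sub-bundle of $\cD$ killed by both $\pr$ and $V$. We impose the second condition first. By (\ref{eq:sequences}) it says that $\cP_0=F(\cN)$ for a unique sub-bundle $\cN\subset\cL^{(p)}$. Therefore
\begin{equation}\label{eq:sharp}
S^\sharp(R)=\{(\uA,\cN)\mid \cN\subset\cL^{(p)}\text{ a sub-bundle of rank }n-m,\ h(\cN)=0\}.
\end{equation}

Let $U\subset S$ be an open set over which $\cL$ is free, and choose a basis $\ell_1,\dots,\ell_n$. The $\ell_i^{(p)}$ form a horizontal basis of $\cL^{(p)}$. If $\Gr$ denotes the Grassmannian of $(n-m)$-planes in $\kappa^n$, then
\begin{equation}\label{eq:chart}
U^\sharp:=f^{-1}(U)=\{(x,N)\in U\times\Gr\mid h(x)N=0\}.
\end{equation}
Let $\gamma:U^\sharp\to\Gr$ be the second projection.

\begin{prop}\label{prop:smooth}
The morphism $\gamma$ is smooth of relative dimension $m^2$. At a point $(x,N)\in U^\sharp(k)$, the map $df$ takes $\ker(d\gamma)$ isomorphically onto the space of $\xi\in\cT S_x$ for which $KS(\xi)$ vanishes on $F(N)$.
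\end{prop}

\begin{proof}
Locally $U^\sharp$ is cut out in $U\times\Gr$ by the $(n-m)m$ equations $h(x)N=0$. We differentiate them in the direction $\xi\in\cT S_x$, keeping $N$ fixed.

Regard $\nu\in N\subset k^n$ as a constant section of $\cL^{(p)}$. Then $F\nu$ is a horizontal section of $\cD$ whose value at $x$ lies in $\cP_x$. Choose a local section $\alpha$ of $\cP$ with the same value at $x$. The derivative $\partial_\xi$ of a section that vanishes at $x$ can be computed with any connection, and commutes with bundle maps. Hence
\[
\partial_\xi(h\nu)=\partial_\xi\,\pr(F\nu-\alpha)=\pr\,\nabla_\xi(F\nu-\alpha)=-KS(\xi)\bigl((F\nu)(x)\bigr).
\]
Up to sign, the differential of the equations relative to $\Gr$ is therefore
\[
\cT S_x\xrightarrow{\ KS\ }\Hom(\cP_x,\cLb_x)\xrightarrow{\ \text{restriction}\ }\Hom(F(N),\cLb_x).
\]
By (\ref{eq:KS}) this map is onto. Its kernel is the space in the statement, of dimension $m^2$. The Jacobian criterion concludes the proof.
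\end{proof}

\subsection{The extended foliation}

\begin{thm}\label{thm:foliation}
The scheme $S^\sharp$ is smooth of dimension $nm$, and $f^{-1}(S^\ord)\simeq S^\ord$ is dense in it. The bundle $\cT S^+$ extends uniquely to a sub-bundle $\cT S^{\sharp+}\subset\cT S^\sharp$. This is a foliation of rank $m^2$, equal to $\ker(d\gamma)$ on every chart $U^\sharp$.
\end{thm}

\begin{proof}
As $\dim\Gr=(n-m)m$, smoothness and the dimension follow from Proposition \ref{prop:smooth}. The map $f$ is proper and onto, with connected fibers. So the preimage of a connected component of $S$ is connected, and being smooth it is irreducible. It meets $f^{-1}(S^\ord)$, which is therefore dense.

By Proposition \ref{prop:smooth} and (\ref{eq:TS+}), $\ker(d\gamma)$ agrees with $\cT S^+$ over $U\cap S_\sharp$. On a reduced scheme, two sub-bundles that agree on a dense open set are equal. Hence the $\ker(d\gamma)$ glue, and give the only extension. It is a foliation by Lemma \ref{lem:relative}.
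\end{proof}

\subsection{The moduli scheme $S^\flat$}

Let $S^\flat(R)$ be the set of pairs $(\uB,\cN)$, where $\uB\in S^{(p)}(R)$ and $\cN\subset\Lie(B)(\Sbar)$ is a sub-bundle of rank $n-m$ on which the $p$-operation vanishes. This is a closed subscheme of a Grassmann bundle over $S^{(p)}$. Since the $p$-operation interchanges the types, \S\ref{sec:groups}(a) shows that we may also write
\begin{equation}\label{eq:flat}
S^\flat(R)=\{(\uB,G)\mid G\subset B[\Fr]\text{ pure of type }\Sbar\text{ and of rank }p^{n-m}\}.
\end{equation}

If $(\uA,\cN)\in S^\sharp(R)$, then $\cN\subset\cL^{(p)}=\Lie(A^{(p)})(\Sbar)$. The linearized $p$-operation on this module is $h^{(p)}$, which kills $\cN^{(p)}$. We thus have a morphism
\[
\rho^\flat:S^\sharp\to S^\flat,\qquad(\uA,\cN)\mapsto(\uA^{(p)},\cN).
\]

\begin{prop}\label{prop:quotient}
The scheme $S^\flat$ is smooth, and $\rho^\flat$ is the quotient of $S^\sharp$ by $\cT S^{\sharp+}$. It is finite flat of degree $p^{m^2}$.
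\end{prop}

\begin{proof}
Let $U^\flat\subset S^\flat$ be the part lying over $U^{(p)}$, so that $(\rho^\flat)^{-1}(U^\flat)=U^\sharp$. A point $\uB\in U^{(p)}(R)$ is a conjugate-linear morphism $y:\Spec(R)\to U$. We have $\Lie(B)(\Sbar)=y^*\cL=R^n$, with linearized $p$-operation $h(y)=y^*h$. Hence
\[
U^\flat=\{(y,N)\in U^{(p)}\times\Gr\mid h(y)N^{(p)}=0\}.
\]
Here $N^{(p)}\subset R^n$ is the sub-bundle classified by $N\circ\Phi_R=\Phi_\Gr\circ N$. By (\ref{eq:chart}), giving $y$ amounts to lifting $\Phi_\Gr\circ N$ to a morphism $\Spec(R)\to U^\sharp$. In other words,
\[
U^\flat=U^\sharp\times_{\gamma,\Gr,\Phi_\Gr}\Gr .
\]
In these coordinates $\rho^\flat(x,N)=(x\circ\Phi_R,N)$, that is, $\rho^\flat=(\Phi_{U^\sharp},\gamma)$. Now apply Lemma \ref{lem:relative}.
\end{proof}

\section{The two components of $S_0(p)$}

\subsection{The multiplicative component}

\begin{thm}\label{thm:mult}
The closed subscheme of $S_0(p)$ defined by $H\subset A[\Fr]$ is isomorphic to $S^\sharp$ over $S$, and is equal to $S_0(p)_m$.
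\end{thm}

\begin{proof}
Let $\uA\in S(R)$. Every subgroup of $A[\Fr]$ is isotropic, by \S\ref{sec:groups}(b). By (a) and (c), the points $(\uA,H)\in S_0(p)(R)$ with $H\subset A[\Fr]$ therefore correspond to the $\cO_E$-stable sub-bundles of $\Lie(A)$ of signature $(m,m)$ that are preserved by the $p$-operation. Their annihilators in $\omega_A$ are the sub-bundles $\cP_0\subset\cP$ of rank $n-m$ with $V(\cP_0)\subset\cP_0^{(p)}$. Since $V(\cP)\subset\cQ^{(p)}$, the last condition means $V(\cP_0)=0$. This gives the isomorphism.

Over a geometric point of $S^\ord$ there is just one point of $S^\sharp$, so the corresponding $H$ is the multiplicative factor in (\ref{eq:ordinary}). Conversely, over any base, a multiplicative group killed by $p$ is killed by Frobenius. Hence $f^{-1}(S^\ord)$ is identified with the scheme $S_0(p)_m^\ord$. It is dense in the reduced scheme $S^\sharp$, which is therefore its closure.
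\end{proof}

\subsection{The \'etale component}

Let $(\uB,G)\in S^\flat(R)$, as in (\ref{eq:flat}). Put $\uA=\uB^{(p)}\in S(R)$, and let $K$ be the kernel of $\Ver:A\to B$. As $\Fr\circ\Ver=p$, we have $K\subset\Ver^{-1}(G)\subset\Ver^{-1}(B[\Fr])=A[p]$. The group $\Ver^{-1}(G)$ is finite flat of rank $p^{2n}$, so
\[
H=\Ver^{-1}(G)^\perp
\]
is a finite flat $\cO_E$-stable subgroup of $A[p]$ of rank $p^{2m}$. Because $K=K^\perp$, we obtain a chain
\[
H\subset K\subset H^\perp\subset A[p].
\]
In particular $H$ is isotropic. By (\ref{eq:duality}), $H^D\simeq A[p]/H^\perp\simeq B[\Fr]/G$. This group has height 1 and a Lie algebra of signature $(m,m)$, so $H$ is Raynaud. We have defined a morphism
\[
j:S^\flat\to S_0(p),\qquad(\uB,G)\mapsto(\uA,H).
\]
Moreover, (\ref{eq:duality}) and Lemma \ref{lem:pure}(ii) show that
\begin{equation}\label{eq:types}
H^\perp/K\simeq G\text{ is pure of type }\Sbar,\qquad K/H\simeq G^D\text{ is pure of type }\Sigma.
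\end{equation}

\begin{prop}\label{prop:immersion}
The morphism $j$ is a closed immersion.
\end{prop}

\begin{proof}
The composition $\pi\circ j:S^\flat\to S^{(p)}\to S$ is proper and $\pi$ is separated, so $j$ is proper. A proper monomorphism is a closed immersion \cite[18.12.6]{EGA}. It thus suffices to show that $j$ is injective on $R$-points for every $R$.

Let $(\uB_1,G_1)$ and $(\uB_2,G_2)$ have the same image $(\uA,H)$, by means of an isomorphism $\alpha:\uB_1^{(p)}\simeq\uB_2^{(p)}$. Let $K_1,K_2\subset A[p]$ be the two kernels of Verschiebung. By (\ref{eq:types}) and Lemma \ref{lem:pure}(i), the composition
\[
K_1/H\hookrightarrow H^\perp/H\twoheadrightarrow H^\perp/K_2
\]
is zero. Thus $K_1\subset K_2$, and by symmetry $K_1=K_2$.

Consequently there is an isomorphism $\beta:B_1\simeq B_2$ with $\beta\circ\Ver=\Ver\circ\alpha$, and it takes $G_1=H^\perp/K_1$ to $G_2=H^\perp/K_2$. By functoriality $\beta\circ\Ver=\Ver\circ\beta^{(p)}$ as well. As $\Ver$ is an isogeny, $\alpha=\beta^{(p)}$. The Frobenius twist is faithful on homomorphisms of abelian schemes, and is an equivalence on finite \'etale schemes. Therefore $\beta$ respects $\iota$, $\phi$ and $\eta$, because $\alpha$ does.
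\end{proof}

\begin{thm}\label{thm:etale}
The morphism $j$ is an isomorphism $S^\flat\simeq S_0(p)_{et}$. Hence $S_0(p)_{et}$ is non-singular, and $\rho=j\circ\rho^\flat:S^\sharp\to S_0(p)_{et}$ is the quotient by $\cT S^{\sharp+}$, finite flat of degree $p^{m^2}$.
\end{thm}

\begin{proof}
We have $\pi\circ j\circ\rho^\flat=\Phi_S^2\circ f$, and $\rho^\flat$ is a homeomorphism. So the open set $W=(\pi\circ j)^{-1}(S^\ord)$ is dense in $S^\flat$ and maps onto $S^\ord$.

At a geometric point of $W$, the groups $A[p]/K\simeq B[\Fr]$ and $K/H$ are connected. Thus $H$ contains the \'etale factor in (\ref{eq:ordinary}), and is equal to it because both have rank $p^{2m}$. This factor is the only \'etale subgroup of that rank. It follows that $j(W)=S_0(p)_{et}^\ord$ as sets. By Proposition \ref{prop:immersion}, $j$ identifies the reduced scheme $S^\flat$ with the closure of this set. The other assertions are Proposition \ref{prop:quotient}.
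\end{proof}

This completes the proof of the main theorem.

\subsection{Complements}\label{sec:complements}

At a geometric point of $S^\ord$ our $\rho$ sends $\uA$ to $\uA^{(p^2)}$ with its \'etale subgroup. As $S^\sharp$ is reduced, it coincides with the map called $\rho$ in \cite{dSG}.

The reduced closures used above are also the scheme-theoretic ones, because $S_0(p)_m^\ord$ and $S_0(p)_{et}^\ord$ are reduced. This is contained in \cite{Go}, but it too can be seen directly. For $S_0(p)_m^\ord$ it was shown in the proof of Theorem \ref{thm:mult}. For $S_0(p)_{et}^\ord$ it follows from the next proposition, which makes it an open subscheme of $j(S^\flat)$.

\begin{prop}\label{prop:reduced}
Every $(\uA,H)\in S_0(p)(R)$ with $H$ \'etale lies in $j(S^\flat(R))$.
\end{prop}

\begin{proof}
As $H\cap A[\Fr]=0$, the product $H\times A[\Fr]$ is a finite flat subgroup of $A[p]$. Its annihilator $I=H^\perp\cap A[\Fr]$ is finite flat, and $A[\Fr]/I\simeq H^D$ by (\ref{eq:duality}). Thus $H^D$ has height 1. Being Raynaud, it has a Lie algebra of signature $(m,m)$. So $I$ is pure of type $\Sigma$ and of rank $p^{n-m}$.

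The group $K=H\times I$ is isotropic of rank $p^{n+m}$, so $K=K^\perp$, and $B=A/K$ inherits a principal polarization and an action of $\cO_E$. Its subgroup $A[p]/K\simeq H^D\times I^D$ has height 1 and rank $p^{n+m}$, hence equals $B[\Fr]$. This identifies $B^{(p)}$ with $A/A[p]\simeq A$, and the projection $A\to B$ with $\Ver$, compatibly with the polarizations and the actions. In particular $B$ has signature $(m,n)$, and has a unique level structure whose twist is $\eta$. Finally $G=H^\perp/K\simeq I^D$ is pure of type $\Sbar$, and $j(\uB,G)=(\uA,H)$.
\end{proof}

\section{Integral subvarieties}

In this section all schemes are base changed to $k$.

\subsection{Shimura subvarieties of signature $(m,m)$}

These subvarieties arise from orthogonal decompositions, integral at $p$, of the underlying hermitian space into summands of signatures $(m,m)$ and $(n-m,0)$. The unitary group of the first summand need not be quasi-split. The special fiber $S'\subset S$ of such a subvariety is smooth of dimension $m^2$. Over it the universal abelian scheme is isogenous, by an $\cO_E$-linear isogeny of degree prime to $p$, to a product $A'\times A''$ with $A''$ of signature $(n-m,0)$. We use only these properties.

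\begin{thm}\label{thm:shimura}
The inclusion $S'\subset S$ lifts to $S^\sharp$, and the lift is an integral subvariety of $\cT S^{\sharp+}$. In particular $S'\cap S_\sharp$ is an integral subvariety of $\cT S^+$.
\end{thm}

\begin{proof}
The bundle $\cP_0=\omega_{A''}\subset\cP|_{S'}$ has rank $n-m$, and $V$ maps it to $\omega_{A''}(\Sbar)^{(p)}=0$. This defines the lift. By comparing ranks we see that $\cP_0=H^1_{dR}(A'')(\Sigma)$, so $\cP_0$ is stable under $\nabla$. In a chart, $\cN=F^{-1}(\cP_0)\subset\cO_{S'}^n$ is then stable under differentiation, which says that $\gamma|_{S'}$ has zero differential. Hence $\cT S'\subset\cT S^{\sharp+}|_{S'}$, and both bundles have rank $m^2$.
\end{proof}

\subsection{EO strata}\label{sec:EOproof}

\begin{thm}\label{thm:EO}
For every EO stratum $S_w\subset S_\sharp$ we have $\cT S^+|_{S_w}\subset\cT S_w$. In particular $S_\fol$ is an integral subvariety of $\cT S^+$.
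\end{thm}

\begin{proof}
\textbf{1.} Put $g=n+m$. Let $\widetilde S\to S$ be the smooth scheme of bases $e_1,\dots,e_g$ of $\cD$ in which $e_1,\dots,e_n$ span $\cP$. In the dual basis of $H^1_{dR}(A)(\Sbar)$, the last $m$ vectors form a basis of $\cQ$, and the first $n$ give a basis of the quotient $\cL$. Twisting, we get horizontal bases of $\cQ^{(p)}$ and $\cL^{(p)}$. The matrices of $F$ and $V$ in (\ref{eq:sequences}) now define a morphism
\[
z:\widetilde S\to Z=\{(\mathsf F,\mathsf V)\in M_{g\times n}\times M_{m\times g}\mid \mathrm{rk}\,\mathsf F=n,\ \mathsf V\mathsf F=0\}.
\]
The target is a vector bundle of rank $m^2$ over an open set in $M_{g\times n}$. So it is smooth, of dimension $gn+m^2=g^2-nm$.

The remaining components of $F$ and $V$ on $H^1_{dR}(A)=\cD\oplus\cD^\vee$ are adjoint to these two. Therefore each fiber of $z$ lies over a single EO stratum.

\medskip

\textbf{2.} Let $\tilde x\in\widetilde S(k)$ lie over $x$. For a tangent vector $\xi$ at $\tilde x$, define $X\in\End(\cD_x)$ by $Xe_i=\nabla_\xi e_i$. The map $\xi\mapsto X$ takes the vectors tangent to the fiber over $x$ isomorphically onto the endomorphisms that preserve $\cP_x$. On the quotients it induces the isomorphism $KS:\cT S_x\to\Hom(\cP_x,\cLb_x)$. Hence it is an isomorphism $\cT\widetilde S_{\tilde x}\simeq\End(\cD_x)$.

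The horizontality of $F$ and $V$ reads
\[
\xi(\mathsf F)=-X\mathsf F,\qquad\xi(\mathsf V)=\mathsf VX .
\]
Writing $C=\mathrm{Im}\,F=\ker V\subset\cD_x$, we conclude that
\[
\ker(dz)_{\tilde x}=\Hom(\cD_x/C,\,C).
\]
This space has dimension $nm$, so $dz$ is onto and $z$ is smooth.

\medskip

\textbf{3.} Suppose that $x\in S_w\subset S_\sharp$. The fiber of $z$ through $\tilde x$ is reduced, so its projection to $S$ factors through the subscheme $S_w$. Hence $KS(\cT S_{w,x})$ contains the image of
\[
\Hom(\cD_x/C,\,C)\to\Hom(\cP_x,\cLb_x),\qquad X\mapsto\pr\circ X|_{\cP_x}.
\]
The condition $x\in S_\sharp$ means that $\cP_x+C=\cD_x$. Thus $\cD_x/C=\cP_x/\cP_{0,x}$, and $\pr$ maps $C$ onto $\cLb_x$. The image in question is therefore $\Hom(\cP_x/\cP_{0,x},\cLb_x)$, which is $KS(\cT S^+_x)$ by (\ref{eq:TS+}).

This proves the inclusion. For $S_\fol$, which is smooth of dimension $m^2$ by \S\ref{sec:EO}, the two bundles have the same rank, and so they are equal.
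\end{proof}

\end{document}
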